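\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Good}{\mathcal{G}}
\newcommand{\Hv}{\mathcal{H}}
\newcommand{\Cand}{\mathcal{C}}

\title{Ball-Inheritance Lower Bounds for Succinct Space and for Batched Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best known word-RAM data structures for planar range reporting recover their output one point at a time, by solving the \emph{ball-inheritance} problem. Gr{\o}nlund and Larsen proved that this problem needs $\Omega(\lg\lg n/(\lg(S/n)+\lg\lg\lg n))$ probes with $S$ words of space. They suggested batched evaluation as a way around their bound. We strengthen their theorem in two directions.
\begin{enumerate}
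\item With $(1+\eps)\lg n!$ bits, a query needs $\Omega(\lg\lg n/\lg(1+\eps))$ probes for every $\eps\ge\lg^{-0.99}n$. For $\eps\le1$ this is $\Omega(\eps^{-1}\lg\lg n)$. The bound also holds for range reporting itself, so optimal query time is impossible in $(1+o(1))n\lg n$ bits.
\item With $sn$ words, $2\le s\le\lg n$, a batch of $k$ queries needs $\Omega(k\lg\lg n/\lg s)$ probes for every $k\le2^{\lg^{0.99}n}$, even if all the queries are asked in one node. This is tight for $s\ge(\lg\lg n)^{1+\Omega(1)}$.
\end{enumerate}
The conjecture that linear space requires query time $\lg^{\Omega(1)}n$ remains open.
\end{abstract}

\section{Introduction}
A data structure for orthogonal range reporting stores $n$ points in the plane and, given an axis-parallel rectangle, lists the $k$ points in it. On the word-RAM, the best tradeoffs are those of Chan, Larsen and P\u{a}tra\c{s}cu~\cite{CLP}. They range from time $O(\lg\lg n+k)$ with $O(n\lg^\delta n)$ words to time $O((1+k)\lg^\delta n)$ with $O(n)$ words, for any constant $\delta>0$. Predecessor search shows that the additive $\lg\lg n$ is necessary in near-linear space~\cite{PT}, but this argument does not improve as the space shrinks. The cost per reported point comes from a single subproblem, which we review first.

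\subsection{Range Reporting and Ball-Inheritance}
\begin{definition}[Chan et al.~\cite{CLP}]
Consider a complete binary tree with $n$ leaves. An ordered list of $n$ balls starts at the root, and the balls travel to distinct leaves. The list of a node consists of the balls passing through it, in their original order. A \emph{ball-inheritance} query $(v,i)$ asks which leaf is reached by the $i$'th ball in the list of node $v$.
\end{definition}

An input is thus a permutation, and needs $\lg n!$ bits. Chan et al.\ reduce a range query to $O(1+k)$ ball-inheritance queries. The queries that produce the output are all asked in two nodes.

\begin{theorem}[Chan et al.~\cite{CLP}]\label{thm:clp}
For $2\le B\le\lg^\delta n$, ball-inheritance can be solved with $O(nB\lg\lg n)$ words and time $O(\lg_B\lg n)$, or with $O(n\lg_B\lg n)$ words and time $O(B\lg\lg n)$.
\end{theorem}

\begin{theorem}[Gr{\o}nlund and Larsen~\cite{GL}]\label{thm:gl}
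Ball-inheritance with $S$ words of $\Theta(\lg n)$ bits requires time $\Omega(\lg\lg n/(\lg(S/n)+\lg\lg\lg n))$.
\end{theorem}

Kempa and Kociumaka~\cite{KK} recently transferred Theorem~\ref{thm:gl}, in the same form, to prefix select and suffix array queries. The theorem has two limitations. It never gives more than $\lg\lg n/\lg\lg\lg n$, however small the space is. It also concerns one query, whereas range reporting needs many answers at once.

\subsection{Our Results}
All our lower bounds concern deterministic data structures and worst-case time in the cell probe model. Throughout, $n$ is a power of two and $0<\gamma<1$ is an arbitrary constant.

\begin{theorem}\label{thm:main}
Let $\eps\ge\lg^{-1+\gamma}n$. A ball-inheritance data structure with at most $(1+\eps)\lg n!$ bits has query time
\[
t=\Omega\left(\frac{\lg\lg n}{\lg(1+\eps)}\right).
\]
The same holds for range reporting on the $n\times n$ grid with one point in each row and column, even if $t$ only bounds the time for rectangles that contain exactly one point.
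\end{theorem}

For large $\eps$, this removes the $\lg\lg\lg n$ term from Theorem~\ref{thm:gl}. For small $\eps$ the bound keeps growing, up to $\lg^{1-\gamma}n$. In particular, range reporting in time $O((1+k)\lg\lg n)$ needs $(1+\Omega(1))n\lg n$ bits. Golynski's bound for storing a permutation and its inverse~\cite{Gol} gives only $\Omega(\eps^{-1/2})$ for range reporting. No reduction from that problem can give Theorem~\ref{thm:main}, since it can be solved in time $O(1/\eps)$~\cite{MRRR}.

\begin{theorem}\label{thm:batch}
Let $2\le s\le\lg n$ and $k\le2^{\lg^{1-\gamma}n}$. Suppose a data structure with at most $sn\lg n$ bits is given a node and any $k$ indices into its list, and returns the $k$ leaves using $T$ probes. Then
\[
T=\Omega\left(k\cdot\frac{\lg\lg n}{\lg s}\right).
\]
\end{theorem}

For $s\ge(\lg\lg n)^{1+\Omega(1)}$, answering the queries separately by Theorem~\ref{thm:clp} is therefore optimal. Even a general batch procedure with time $O(\lg^{100}n+k)$ needs $n\lg^{\Omega(1)}n$ words. For completeness, we also treat the redundancies below the range of Theorem~\ref{thm:main}.

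\begin{theorem}\label{thm:end}
Ball-inheritance with $\lg n!+r$ bits requires $\Omega(n\lg n/(r+n\lg\lg n))$ probes. For some $r=O(n)$, it can be solved with $O(\lg n/\lg\lg n)$ probes. The latter bound is thus optimal whenever $r=O(n\lg\lg n)$.
\end{theorem}

These results fall short of the conjecture in~\cite{GL} that the second tradeoff of Theorem~\ref{thm:clp} is optimal. For linear space we obtain $\Omega(\lg\lg n)$ rather than $\lg^{\Omega(1)}n$. As noted in~\cite{GL}, going higher would exceed the static lower bounds known for any problem with so few queries. Moreover, Theorem~\ref{thm:batch} does not exclude procedures that work only for the special batches arising in range reporting.

\paragraph{Technical Contributions.}
We use cell sampling~\cite{PTW,Lar} and published bits~\cite{PT}. Two further ideas come from earlier work. Distant queries that meet in one cell allow the input to be compressed~\cite{GL}, and queries blocked by the same deleted cell can be paired up cheaply~\cite{Gol}. We replace the probe elimination of~\cite{GL} by one combinatorial lemma that handles all probes with a single sample. Its proof combines a one-sided maximal inequality with a second moment calculation of the kind used for robust sunflowers~\cite{ALWZ}. The reduction for batches borrows the chain rule and message compression from direct sum theorems~\cite{JRS}, and the fixing of likely values from lifting theorems~\cite{GPW}.

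\section{Lower Bound Proof}
In the cell probe model~\cite{Yao}, the memory has $S$ cells of $w$ bits. A query reads cells adaptively, and only these reads are charged. We write $n=2^L$ and $[n]=\{0,\dots,n-1\}$, assume that $n$ is large, and allow $\Omega(L)\le w\le L^{O(1)}$. We may assume $Sw\le2nL^2$, since otherwise our bounds say only that one probe is needed. An address then takes $O(w)$ bits.

\subsection{Main Ideas}
Give a decoder a random sample of the memory and let it simulate every query. A query either finishes or stops at a missing cell. If it finishes, it reveals the leaf of its ball. If two queries for the same ball, at depths $d<d'$, stop at the same cell, then the second is one of the few queries stopping there. Naming it is cheap and reveals $d'-d$ turns of the ball. We show that these two events account for most of each path when $t$ is small. The sample then contains more information than it has room for.

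For small $\eps$ we sample twice. We first hide an $8\eps$ fraction of the cells, so that a query meets about $8\eps t$ hidden cells. We then reveal half of the hidden cells. By counting, at least about $3/8$ of their bits' worth of uncertainty must remain. The argument above, with each turn weighted by its remaining uncertainty, leaves only $1/8$.

For batches, we answer one real query by padding it with dummy queries. A probe whose address is unpredictable can be steered into a small published sample by the choice of dummies. If the queries of a batch are revealed one at a time, each probe becomes predictable for the first time exactly once. A typical query is therefore responsible for only $T/k$ probes. The resulting algorithm needs a short hint, so we prove the lower bound in the presence of hints.

\subsection{Deriving the Lower Bound}
The input is a uniform random permutation $X$ of $[n]$, where ball $b$ of the root's list reaches leaf $X(b)$. For $d\in[L]$, \emph{bit $(b,d)$} is the turn that ball $b$ takes when it leaves depth $d$.

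For ball-inheritance, let $q(b,d)$ be the query at depth $d$ that asks for ball $b$. For range reporting, the points are $(X(b),b)$ and $q(b,d)$ is a rectangle. Its $x$-range consists of the leaves below the depth $d$ ancestor of $X(b)$. Its $y$-range is the aligned interval of length $\max\{1,2^{d-\lceil2\lg L\rceil}\}$ containing $b$. Each other row of this interval contributes a point with probability at most $2^{-d}$. Hence the rectangle contains only the point of $b$, except with probability $L^{-2}$. We cut the query off after $t$ probes and regard the reported $x$-coordinate as its output.

In both problems, the queries $q(b,d)$ come from a fixed set of size at most $2nL^3$, and they have two properties:
\begin{enumerate}
\item[(A)] $q(b,d)$ is determined by $b$ and the bits $(b',d')$ with $d'<d$.
\item[(B)] $q(b,d)$ determines $d$ and the bits $(b,0),\dots,(b,d-1)$.
\end{enumerate}

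\begin{definition}
A \emph{hinted} data structure stores $S$ cells and publishes $O(n)$ additional bits. A \emph{run} consists of a query and an $\ell$-bit hint, where $\ell\ge\lg L$. It reads the published bits for free, makes at most $t\le L$ probes and produces an output. A run of $q(b,d)$ is \emph{correct} if it outputs $X(b)$.
\end{definition}

An ordinary data structure is a hinted one that ignores its hint, with $\ell=\lceil\lg L\rceil$.

Call a cell \emph{popular} if more than $\Lambda=2^{\ell+1}L^4w$ runs probe it. There are at most $n/w$ popular cells. Let $Y$ consist of the published bits and the addresses and contents of the popular cells. It has $O(n)$ bits.

Let $A_0,A_1$ be random sets of addresses, independent of $X$. Let $Z_0$ consist of $Y$, $A_0$ and the contents of $A_0$. Let $Z_1$ consist of $Z_0$, $A_1$ and the contents of $A_1$. Writing $H$ for entropy, we have
\begin{equation}\label{eq:count}
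H(X\mid Z_1)\ge\lg n!-w\,\E|A_0\cup A_1|-O(n).
\end{equation}

Order the bits $(b,d)$ by $d$ and then by $b$. A \emph{predictor} assigns a distribution to each bit, as a function of $Z_0$ and the earlier bits. The \emph{weight} $\mu(b,d)$ is $-\lg$ of the probability that it assigns to the true value. Our main lemma says that a second sample removes most of the weight.

\begin{lemma}\label{lem:sample}
There is a constant $C$ for which the following holds. Let $A_1$ contain each address independently with probability $p\le1/2$, independently of $(X,A_0)$. Let $g\ge0$ and $K$ be integers with $\lg K\ge C(1+g\lg(1/p))$. Let $\Good$ be the set of pairs $(b,d)$ for which some correct run of $q(b,d)$ probes at most $g$ cells outside $A_0$. Then, for every predictor,
\[
H(X\mid Z_1)\le\E\Bigg[\frac18\sum_{(b,d)\in\Good}\mu(b,d)+\sum_{(b,d)\notin\Good}\min\{\mu(b,d),O(\ell)\}\Bigg]+O(nK\ell).
\]
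\end{lemma}

We prove Lemma~\ref{lem:sample} in Section~\ref{sec:link}. First we use it to derive Theorems~\ref{thm:main} and~\ref{thm:batch}.

\begin{lemma}\label{lem:large}
Consider a hinted data structure with $Sw\le snL$, $s\ge2$ and $\ell\le L^{1-\gamma}$. Suppose the expected number of pairs $(b,d)$ that have a correct run is at least $nL/4$. Then $t=\Omega(\lg L/\lg s)$.
\end{lemma}
\begin{proof}
Take $A_0=\emptyset$, $p=1/(8s)$, $g=t$ and $K=\lceil L^{\gamma/2}\rceil$. Predict every bit by a fair coin, so all weights are $1$. If Lemma~\ref{lem:sample} applies, it gives $H(X\mid Z_1)\le\frac{25}{32}nL+o(nL)$. But \eqref{eq:count} gives $H(X\mid Z_1)\ge\frac{28}{32}nL-O(n)$. Hence $C(1+t\lg(8s))>\lg K$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
We may assume $t\le L$. For $\eps>1/8$, apply Lemma~\ref{lem:large} with $s=\max\{2,1+\eps\}$.

Now let $\eps\le1/8$ and $M=(1+\eps)\lg n!$. Suppose that $t\le c\lg L/\eps$ for a small constant $c>0$. Let $A_0$ omit each address independently with probability $8\eps$. Take $p=1/2$ and $K=\lceil L^{\gamma/2}\rceil$. Let $g$ be the largest integer with $C(1+g)\le\lg K$, so $g=\Theta(\lg L)$.

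For small enough $c$, a fixed query probes more than $g$ cells outside $A_0$ with probability at most
\[
\binom tg(8\eps)^g\le(8e\eps t/g)^g\le L^{-2}.
\]
Thus each pair lies outside $\Good$ with probability at most $2L^{-2}$.

As predictor, use the true conditional distribution of each bit. The expected total weight is then $H(X\mid Z_0)$. The full memory determines $X$, so $H(X\mid Z_0)\le8\eps M$. Since $\eps M=\Omega(nL^\gamma)$, Lemma~\ref{lem:sample} gives
\[
H(X\mid Z_1)\le\eps M+O(nL^{\gamma/2}\lg L)=(1+o(1))\eps M.
\]
On the other hand, $\E|A_0\cup A_1|=(1-4\eps)S$, so \eqref{eq:count} gives
\[
H(X\mid Z_1)\ge\lg n!-(1-4\eps)M-O(n)\ge(3-o(1))\eps M.
\]
This is a contradiction, so $t=\Omega(\lg L/\eps)$.\qed

\paragraph{Proof of Theorem~\ref{thm:batch}.}
We may assume $T\le k\lg L$. The theorem then follows from Lemma~\ref{lem:large}, applied with $\gamma/2$, and the following reduction, which we prove in Section~\ref{sec:batch}.

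\begin{lemma}\label{lem:batch}
A data structure as in Theorem~\ref{thm:batch} with $T\le k\lg L$ can be turned into a hinted data structure with the same memory, $t\le20T/k$ and $\ell\le L^{1-\gamma/2}$. On every input, at least $nL/4$ pairs $(b,d)$ have a correct run.
\end{lemma}

\subsection{Linking Queries}\label{sec:link}
This section proves Lemma~\ref{lem:sample}. We need a fact about random subsets, whose proof we postpone to Section~\ref{sec:span}.

\begin{lemma}\label{lem:span}
Let $P_1,\dots,P_K$ be fixed sequences of at most $g$ distinct cells each. Keep each cell independently with probability $p\le1/2$. The \emph{stop} of $P_i$ is its first cell that is not kept, or $\top$ if there is none. Call an index $i$ \emph{spanned} if there are $j\le i<j'$ such that $P_j$ and $P_{j'}$ have the same stop. If $\lg K\ge500(1+g\lg(1/p))$, the expected number of indices that are not spanned is at most $K/8$.
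\end{lemma}

Given $Z_1$, a decoder can simulate every run until it finishes or \emph{stops}, which means that it requests a cell that is neither popular nor in $A_0\cup A_1$. At most $\Lambda$ runs stop at any one cell, and the decoder can list them. We describe a ball $b$ by \emph{instructions} of three kinds. Each names a depth $d$.
\begin{enumerate}
\item A \emph{bit} instruction gives the value of bit $(b,d)$, and \emph{covers} that bit.
\item A \emph{finish} instruction gives the hint of a correct run of $q(b,d)$ that finishes. It covers the bits $(b,d),\dots,(b,L-1)$.
\item A \emph{link} instruction gives the hint of a run of $q(b,d)$ that stops at some cell. It also gives the position, among all runs that stop at this cell, of a run of $q(b,d')$ with $d'>d$. It covers the bits $(b,d),\dots,(b,d'-1)$.
\end{enumerate}
As $\lg\Lambda=O(\ell)$, a ball's instructions have a prefix-free encoding with $\ell'=O(\ell)$ bits per instruction and one further bit.

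\paragraph{Encoding.}
Fix $X$ and $A_0$. This fixes $\Good$ and all weights. For each $(b,d)\notin\Good$ with $\mu(b,d)>\ell'$, write a bit instruction.

Next consider a ball $b$, and call a depth $d$ good if $(b,d)\in\Good$. Assume there is a good depth, and let $\mu_b$ be the total weight of the good depths. For $i=1,\dots,K$, let $d_i$ be the first good depth at which their cumulative weight is at least $(i-1)\mu_b/K$. Repetitions are allowed, and we put $d_{K+1}=L$. \emph{Gap $i$} consists of the good depths strictly between $d_i$ and $d_{i+1}$. It has weight at most $\mu_b/K$.

For each $i$, fix a correct run of $q(b,d_i)$ as in the definition of $\Good$. Let $P_i$ list its cells that are neither popular nor in $A_0$, in the order of their first probes. None of these choices depends on $A_1$.

Now draw $A_1$, and regard its cells as kept. Write a bit instruction for each $d_i$. For each cell that is the stop of some $P_i$, link the smallest and largest depths $d_i$ having that stop, if they differ. If $\top$ is a stop, write a finish instruction for the smallest depth having it. This makes at most $2K$ instructions for $b$.

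\paragraph{Decoding.}
The decoder is randomized and proceeds by depth. Suppose it knows all bits of depth less than $d$. By (A) it knows $q(b,d)$ for every $b$, so it can execute all instructions that name depth $d$. A finish instruction yields $X(b)$. A link instruction yields $q(b,d')$, and by (B) this gives the covered bits. The decoder then goes through the bits of depth $d$ in order. It copies those that are covered and draws the others from the predictor. If an inconsistency arises, it aborts.

\paragraph{Analysis.}
The decoder outputs $X$ with probability $2^{-u}$, where $u$ is the total weight of the uncovered bits. By Gibbs' inequality, the entropy of $X$ given $Z_1$ and the instructions is at most $\E u$. Thus, for any valid choice of instructions,
\begin{equation}\label{eq:code}
H(X\mid Z_1)\le n+\ell'\cdot\E[\text{number of instructions}]+\E u.
\end{equation}
In our encoding, a pair outside $\Good$ contributes at most $\min\{\mu(b,d),\ell'\}$. Every good depth is some $d_i$ or lies in a gap, and gap $i$ is covered whenever index $i$ is spanned. By Lemma~\ref{lem:span}, the expected uncovered weight of the good depths of $b$ is at most $\mu_b/8$. This proves Lemma~\ref{lem:sample} with $C=500$.

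\subsection{Spanning Most Indices}\label{sec:span}
We now prove Lemma~\ref{lem:span}. The plan is to find a window length at which few cells are shared widely, while the other cells are shared so little that most windows have a sequence passing all of them.

Let $\kappa=\lg K$ and $\beta=\lg(1/p)+8$. For each cell $c$ that occurs, let $m(c)$ be the number of sequences containing it. Choose a real number $x$ uniformly in $[0,\kappa/2]$. Cut the indices into windows of $W=\lceil2^x\rceil\le2^{x+1}$ consecutive indices, leaving fewer than $W$ at the end. A cell is \emph{heavy} if $m(c)>2^x$ and \emph{light} otherwise. If $h$ is the number of heavy cells, then
\begin{equation}\label{eq:heavy}
\E[Wh]\le\sum_c\frac2\kappa\int_0^{\lg m(c)}2^{x+1}\,dx\le\frac6\kappa\sum_cm(c)\le\frac{6gK}\kappa.
\end{equation}

\paragraph{Regular Indices.}
Call $i$ \emph{irregular} if, for some integer $u\ge1$, at least $u$ cells of $P_i$ satisfy $\lg m(c)\in(x-\beta u,x]$. The values $x$ for which this happens have measure at most $\beta g$. To see this, view each cell of $P_i$ as a job that arrives at time $\lg m(c)$ and takes time $\beta$ on a single server. If $i$ is irregular at $x$, the server is busy at time $x$, and it is busy for at most $\beta g$ time in total.

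The expected number of irregular indices is therefore at most $2\beta gK/\kappa$. The windows in which more than half the indices are irregular have expected total length at most $4\beta gK/\kappa$.

\paragraph{Live Windows.}
Let $P_i^-$ be the set of light cells of $P_i$. A window is \emph{live} if all of $P_i^-$ is kept for some index $i$ in it. Fix $x$ and a window whose set $J$ of regular indices has size at least $W/2$. Define
\[
N=\sum_{i\in J}p^{-|P_i^-|}\,\mathbf 1[P_i^-\text{ is kept}].
\]
Then $\E N=|J|$ and $\operatorname{Var}N=\sum_{i,j\in J}(p^{-|P_i^-\cap P_j^-|}-1)$.

Fix $i\in J$ and list $P_i^-$ as $c_1,c_2,\dots$ in nonincreasing order of $m(c)$. Regularity gives $m(c_u)\le2^{x-\beta u}$. If $c_u$ is the last of these cells that lies in $P_j^-$, then $|P_i^-\cap P_j^-|\le u$, and there are at most $m(c_u)$ such $j$. So the terms with this $i$ sum to at most
\[
\sum_{u\ge1}2^{x-\beta u}p^{-u}=2^x/255.
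\]
By Chebyshev's inequality, the window fails to be live with probability at most $2^x/(255|J|)\le2/255$.

\paragraph{Counting.}
In each live window, choose a representative index whose light cells are all kept. Its stop is a heavy cell or $\top$. Unless it is the first or last representative with this stop, every index in its window is spanned. There are at most $2(h+1)$ such exceptional windows. Using \eqref{eq:heavy}, $W\le2\sqrt K$ and $\beta\le9\lg(1/p)$, the expected number of indices that are not spanned is at most
\[
K\left(\frac{4\beta g}\kappa+\frac2{255}+\frac{12g}\kappa\right)+6\sqrt K
\le K\left(\frac{48}{500}+\frac2{255}\right)+6\sqrt K\le\frac K8.
\]
Being spanned does not depend on $x$, so the lemma follows.

\subsection{Splitting Batches}\label{sec:batch}
It remains to prove Lemma~\ref{lem:batch}. Put $\tau=T/k$, $D=kL^3$ and $\lambda=4\lceil\lg D\rceil+1$. Fix the input, and hence the memory. Also fix a node of depth less than $L/2$, whose list has length $m$. All probabilities in this section refer to the following experiment.

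Draw a uniform batch $Q=(q_1,\dots,q_k)\in[m]^k$. Padding if necessary, it makes exactly $T$ probes, to addresses $c_1,\dots,c_T$. Independently draw sets $B_1,\dots,B_T$, each containing every address independently with probability $1/D$. Put $B_i^+=B_i\cup\{c_i\}$. For every set $a$,
\begin{equation}\label{eq:plant}
\Pr[B_i^+=a\mid Q]=D\cdot\mathbf 1[c_i\in a]\cdot\Pr[B_i=a].
\end{equation}
The likelihood ratio of $B^+=(B_1^+,\dots,B_T^+)$ given $Q$, relative to the law of $B=(B_1,\dots,B_T)$, is thus at most $D^T$. It follows that
\begin{equation}\label{eq:info}
H(Q\mid B^+)\ge k\lg m-T\lg D.
\end{equation}

\paragraph{Stages.}
We assign each step $i$ a \emph{stage} $\sigma_i\in\{0,\dots,k\}$, by induction on $i$. For $0\le j\le k$, the \emph{view} $F_{i,j}$ consists of $q_1,\dots,q_j$, the sets $B_1^+,\dots,B_{i-1}^+$, and the pairs $(i',c_{i'})$ with $i'<i$ and $\sigma_{i'}\le j$. Let
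\[
\Hv_{i,j}=\{c:\Pr[c_i=c\mid F_{i,j}]\ge D^{-3}\},\qquad
\Hv_{i,\le j}=\bigcup_{j'\le j}\Hv_{i,j'}.
\]
Then $\sigma_i$ is the least $j$ with $c_i\in\Hv_{i,j}$. It exists because $F_{i,k}$ determines $Q$.

Two facts follow by induction on $i$. First, $F_{i,j}$ determines $F_{i',j'}$ for all $i'\le i$ and $j'\le j$. Indeed, passing from $F_{i,j}$ to $F_{i+1,j}$ reveals $B_i^+$ and whether $c_i$ lies in the already determined set $\Hv_{i,\le j}$. If it does, it also reveals $c_i$, and with it $\sigma_i$. Second, by \eqref{eq:plant}, $Q$ is uniform on a set $\Cand_{i,j}$ when conditioned on $F_{i,j}$. This set consists of the batches that start with $q_1,\dots,q_j$ and whose probe number $i'$, for each $i'<i$,
\begin{equation}\label{eq:cand}
\text{equals }c_{i'}\text{ if }\sigma_{i'}\le j,\qquad
\text{and lies in }B_{i'}^+\setminus\Hv_{i',\le j}\text{ if }\sigma_{i'}>j.
\end{equation}

\paragraph{Choosing a Position.}
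Write $F_j=F_{T+1,j}$ and $N_j=\{i:\sigma_i=j\}$, so that $\sum_j|N_j|=T$. Let $\eta_j$ list, for each $i\in N_j$, the step $i$ and the rank of $c_i$ in $\Hv_{i,j}$. As $T\le D$ and $|\Hv_{i,j}|\le D^3$, it has a prefix-free encoding with $\lambda|N_j|+1$ bits.

Going through the steps in order, we can recover $F_0$ from $(B^+,\eta_0)$, and $F_j$ from $(F_{j-1},q_j,\eta_j)$. The chain rule gives
\[
H(Q\mid B^+)\le\sum_{j=1}^kH(q_j\mid F_{j-1})+\lambda T+k+1.
\]
Together with \eqref{eq:info}, this yields $\sum_{j=1}^k(\lg m-H(q_j\mid F_{j-1}))\le2k(\tau\lambda+1)$. All the terms are nonnegative. By averaging, we can fix a position $j\ge1$ with
\begin{equation}\label{eq:pos}
\E|N_j|\le2\tau\qquad\text{and}\qquad H(q_j\mid F_{j-1})\ge\lg m-4(\tau\lambda+1).
\end{equation}

\paragraph{A Sample Independent of the Query.}
Let $B^*$ be an independent copy of $B$. Define $B_i'=B_i^+$ if $\sigma_i>j$, and $B_i'=B_i^*$ otherwise. We claim that $(q_j,B')$ is within total variation distance $L^{-2}$ of the independent pair $(q_j,B)$.

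Condition on $F_{i,j}$ and $B_1^*,\dots,B_{i-1}^*$, which determine $q_j$ and $B_1',\dots,B_{i-1}'$. Let $\pi$ be the conditional law of $c_i$. By \eqref{eq:plant}, the density of $B_i'$ relative to the law of $B_i$ is
\[
a\mapsto\pi(\Hv_{i,\le j})+D\sum_{c\notin\Hv_{i,\le j}}\pi(c)\,\mathbf 1[c\in a].
\]
It has mean $1$ and variance at most $D\sum_{c\notin\Hv_{i,\le j}}\pi(c)^2\le D^{-2}$. Step $i$ therefore adds at most $1/D$ to the distance. Since $T/D\le L^{-2}$, the claim follows.

\paragraph{The Query Algorithm.}
The \emph{frame} $V$ consists of $j$, the queries $q_1,\dots,q_{j-1}$, all sets $\Hv_{i,\le j-1}$, and the pairs $(i,c_i)$ with $\sigma_i<j$, together with the contents of these cells $c_i$. It is a function of $F_{j-1}$ and takes $D^{O(1)}$ bits.

Given $V$, the sets $B'$ with their contents, the query $q_j$ and the hint $\eta_j$, the algorithm computes $\Cand_{i,j}$ for $i=1,\dots,T+1$. It maintains that it knows the contents of the first $i-1$ cells probed by every batch in $\Cand_{i,j}$. It can thus find the next address of each such batch, and hence $\Hv_{i,j}$. There are three cases:
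\begin{enumerate}
\item If $\sigma_i<j$, the frame supplies $c_i$ and its contents.
\item If $\sigma_i=j$, the hint identifies $c_i$, and the algorithm probes it.
\item If $\sigma_i>j$, the batches that remain probe a cell of $B_i^+=B_i'$, whose contents are given.
\end{enumerate}
In each case \eqref{eq:cand} yields $\Cand_{i+1,j}$ and the invariant is preserved. The final set contains $Q$, so it is not empty. Simulating any of its batches gives the answer to $q_j$, and only $|N_j|$ real probes have been made.

We allow only hints that list at most $20\tau$ steps, and let the algorithm halt on inconsistent data. For any frame $V$ and any tuple of sets $B'$, let $G(V,B')\subseteq[m]$ be the set of queries answered correctly with some allowed hint. By \eqref{eq:pos} and Markov's inequality,
\[
\Pr[q_j\in G(V,B')]\ge0.9.
\]

\paragraph{Few Frames Suffice.}
Let $R=2^{\lceil60(\tau\lambda+1)\rceil}$. For each value of $B'$, select frames greedily as long as some frame $V$ has at least $m/R$ queries in $G(V,B')$ that no selected frame handles. At most $R$ frames are selected. Let $U(B')$ be the set of queries left over.

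Let $\rho$ be the probability that $q_j\in U(B')\cap G(V,B')$. This set is determined by $(V,B')$ and has fewer than $m/R$ elements, so
\[
H(q_j\mid V,B')\le1+\lg m-\rho\lg R.
\]
On the other hand, $(V,B')$ is a function of $F_{j-1}$, $N_j$ and the independent $B^*$. Since $H(N_j)\le H(\eta_j)\le2\tau\lambda+1$, \eqref{eq:pos} gives
\[
H(q_j\mid V,B')\ge\lg m-6\tau\lambda-5.
\]
Thus $\rho\le0.1$ and $\Pr[q_j\in U(B')]\le0.2$. By the claim above, $\E|U(B)|\le0.21m$.

\paragraph{Analysis.}
Use the same $B$ for all nodes of depth less than $L/2$. With probability at most $0.42$, more than half of their queries are left over. With probability at most $1/2$, we have $\sum_i|B_i|>2TS/D$. For each input, fix a $B$ that avoids both events.

Publish the sets $B_i$ with their contents, which takes $O(Sw/L^2)=O(n)$ bits. Also publish the selected frames of each of these nodes. Since
\[
\lg R+\lg D=O((\tau+1)\lg D)=O(L^{1-\gamma}\lg L),
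\]
the frames take $O(\sqrt n)\cdot R\cdot D^{O(1)}=o(n)$ bits. A hint consists of the number of a frame and at most $20\tau$ steps with their ranks, so $L^{1-\gamma/2}$ bits suffice. At least $nL/4$ pairs $(b,d)$ have a correct run. This proves Lemma~\ref{lem:batch}.

\subsection{The Smallest Redundancies}
We finish with the proof of Theorem~\ref{thm:end}.

\paragraph{Lower Bound.}
Assume $t\le L$. Take $A_0=\emptyset$, and let $A_1$ omit each address independently with probability $1/(6t)$. By \eqref{eq:count},
\[
H(X\mid Z_1)\ge\frac{\lg n!}{6t}-r-O(n).
\]
It suffices to cover all bits with $O(1)$ expected instructions per ball, since \eqref{eq:code} then gives $H(X\mid Z_1)=O(n\lg L)$.

Fix the input and a ball $b$. Let $P_d$ list the cells probed by $q(b,d)$ that are not popular. We reveal $A_1$ gradually, and let $\Delta$ be the set of cells so far found to be omitted. The \emph{class} of depth $d$ is the first cell of $P_d$ in $\Delta$, or $\top$ if there is none. A depth is \emph{confirmed} if all cells of $P_d$ before its class have been revealed, where $\top$ comes after all cells. Its class is then its true stop. Once a class exists it can only lose members, and it never loses a confirmed one.

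While the first or last member of some class is unconfirmed, take such a depth. Reveal its cells in order until it is confirmed or an omitted cell is found. Each of these steps either enlarges $\Delta$ or permanently confirms one end of a class. There are thus at most $3|\Delta|+2$ steps. Each enlarges $\Delta$ with conditional probability at most $1/6$. Hence $\E|\Delta|\le(3\E|\Delta|+2)/6$, and $\E|\Delta|\le2/3$.

At the end, the first and last members of each nonempty class have the same stop. One link or finish instruction and one bit instruction cover the entire interval between them. These intervals contain all depths, as required.

\paragraph{Upper Bound.}
This is a multiary wavelet tree~\cite{FMMN}, compressed with the following theorem of P\u{a}tra\c{s}cu~\cite[Theorem~8]{Pat}. Consider a $\sigma$-ary tree over an array of length $m$, where each node has a label from a set $\Phi$ that is determined by the labels of its children. Suppose $\sigma=O(w/\lg(m+|\Phi|))$. Given the root label, the tree can be stored in $\lg N+2$ bits, where $N$ is the number of arrays with that root label. A root-to-leaf search takes $O(\lg_\sigma m)$ probes.

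Let $h=\lfloor(\lg L)/4\rfloor$ and $\sigma=2^h$. For each depth divisible by $h$, concatenate the lists at that depth and replace each ball by its next $h$ turns (fewer at the bottom). Cut this string into blocks of length $\sigma^{16}=\Theta(L^4)$. Store each block by the theorem, with symbol counts as labels. For each block boundary and each of the $O(\sigma)$ prefixes of symbols, store the number of earlier occurrences. Index these counts for predecessor search in $O(\lg L)$ time and linear space~\cite{Wil}. The total space is $nL+o(n)=\lg n!+O(n)$ bits.

Reading a symbol and counting its earlier occurrences take $O(1)$ probes, and this moves a ball down $h$ levels. For a query $(v,i)$, let $u$ be the lowest ancestor of $v$, possibly $v$ itself, whose depth is divisible by $h$. The ball is the $i$'th one in the list of $u$ whose symbol starts with the path from $u$ to $v$. A predecessor search and a binary search within one block locate it with $O(\sigma\lg L)$ probes. It then reaches its leaf in $O(L/h)=O(\lg n/\lg\lg n)$ further probes.

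\end{document}
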